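\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Pset}{{\mathcal P}}
\newcommand{\Pbox}{{\mathcal P}_{\rm b}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Flow}{\underline{F}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\worte}{\mathcal{W}}

\begin{document}
\title[Linear repetitivity and error estimates]{Linear repetitivity and error estimates. Quantitative uniform subadditive ergodic theorems and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of the uniform subadditive ergodic theorem of Damanik and Lenz. It applies to boxes of any shape and needs no assumption on the growth of the repetitivity function. For linearly repetitive tilings it shows that the oscillation of the means is summable over dyadic scales, and that the means fall short of their limit by $\varepsilon$ on only $O(\log(1/\varepsilon))$ such scales. Both bounds are optimal. We also determine the sequences of boxes along which the theorem holds. As an application, the Lyapunov exponents of $m\times m$ matrix products along a linearly repetitive subshift converge uniformly at a power rate, with an exponent of the optimal order $m^{-2}$.
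\end{abstract}

\maketitle
\noindent 2020 AMS Subject Classification: 52C23, 37A30, 37B52, 37H15

\section{Introduction}

Damanik and Lenz proved in \cite{DL} that linearly repetitive tilings of $\RR^d$ obey a uniform subadditive ergodic theorem. Let $F$ be a subadditive function on box patterns. Let $F^+(r)$ and $F^-(r)$ be the supremum and infimum of $F(P)/|P|$ over the patterns whose sides all lie between $r$ and $2r$. Their theorem says that $F^+(r)$ and $F^-(r)$ tend to a common limit $\Fbar$.

This result has since been developed in several directions. Its validity has been characterized by positivity of certain weights \cite{L1,BBL}. It has been carried over to more general cube-like sets \cite{Bes}, to sets without finite local complexity \cite{FR}, and to amenable groups \cite{BHP}. These theorems assert the existence of a limit. For additive functions, Lagarias and Pleasants obtained a power law for the error \cite{LP}. For subadditive functions, however, the convergence can be arbitrarily slow \cite[Remark 2]{DL}. It has also been pointed out that the cube-like sets cannot be replaced by arbitrary van Hove sequences \cite{L3}. We are thus led to three questions:

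\begin{itemize}
\item[(Q1)] Which quantitative estimates hold for all subadditive functions?
\item[(Q2)] Along which sequences of boxes does the theorem hold?
\item[(Q3)] Is there a rate of convergence for Lyapunov exponents, the principal genuinely subadditive example?
\end{itemize}

Theorem \ref{main} answers (Q1). It is a pair of inequalities for arbitrary box patterns, each weighted according to how often it is guaranteed to recur. Suppose, for instance, that the tiling is linearly repetitive with constant $L$, that $F$ is subadditive without error term, and that $|F(P)|\le |P|$. Then it gives, for $0<\varepsilon<1/2$ and with $C$ depending only on $d$,
$$
\sum_{k\ge 0}\bigl(F^+(2^k)-F^-(2^k)\bigr)\le CL^d,\qquad
\#\{k\ge 0: F^-(2^k)<\Fbar-\varepsilon\}\le CL^d\log\frac1\varepsilon .
$$
Both bounds are attained up to the value of $C$. The theorem contains that of \cite{DL}, and it also gives information on tilings which are not linearly repetitive. Theorem \ref{shapes} answers (Q2) by necessary and sufficient conditions on the eccentricities of the boxes.

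Theorem \ref{lyap} answers (Q3). For products of $m\times m$ matrices along words of length $n$ in a linearly repetitive subshift, the error is $O(n^{-\gamma})$ with $\gamma=(1215Lm^2)^{-1}$. No irreducibility, hyperbolicity or gap between the exponents is assumed, and the order $m^{-2}$ is optimal. Uniform convergence was known \cite{DL,L1}, but we are not aware of an earlier rate in this generality.

As in \cite{DL}, we find a given pattern in the middle third of a large box. There, the remainder is cut into boxes of the size of the pattern. We cut it into just $2d$ slabs, which makes the contributions of different scales summable. For matrices we add a discrete diffusion inequality in the index of the singular value. Iterating an inequality between a monotone quantity and its decrement is a familiar way to obtain rates (cf.~\cite{LP}, and \cite{AS} in homogenization).

Section \ref{Prelim} fixes the setting, and Section \ref{Main} proves the main theorem. Section \ref{Special} draws its consequences for linearly repetitive and more general tilings. Section \ref{Appl} treats Lyapunov exponents. The two appendices contain the examples which establish optimality.

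\section{Preliminaries}\label{Prelim}

We work in the framework of \cite[Sections 2 and 3]{DL} and recall what we need.

A box is a product of $d$ compact intervals of positive length. Let $\Pset$ be a nonempty admissible set of pattern classes in the sense of \cite{DL}. The standard example is the set of finite subpatterns of a (possibly colored) tiling whose tiles have inner and outer radii bounded away from $0$ and $\infty$. Cutting patterns along boxes gives the set $\Pbox$ of box patterns, which are considered up to translation. We use only two consequences of admissibility: a box pattern can be restricted to any smaller box, and it can be extended to any larger box.

We write $P\subset Q$ if $P$ is the restriction of $Q$ to some box. We write $Q=\bigoplus_j P_j$ if the box of $Q$ is the union of finitely many boxes with disjoint interiors, and the $P_j$ are the restrictions of $Q$ to them. For a box or box pattern $P$, let $|P|$ be its volume, $\omega(P)$ its shortest side and $\ell(P)$ its longest side. Its eccentricity is
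$$
\kappa(P)=\ell(P)^d/|P|\ge 1 .
$$
The set $\Pset(r)$ consists of the box patterns with $r\le\omega(P)\le \ell(P)\le 2r$.

\begin{definition}
A box pattern $P$ is called $R$-dense if $P\subset Q$ for all $Q\in\Pset(R)$. The set $\Pset$ is linearly repetitive with constant $L$ if, for all $r\ge1$, all $P\in\Pset(r)$ are $Lr$-dense.
\end{definition}

By \cite[Proposition 3.1]{DL}, this is the usual notion of linear repetitivity. An $R$-dense pattern fits into a cube of side $R$, so $\ell(P)\le R$. In the linearly repetitive case, every $P$ with $\ell(P)\geq1$ is $L\ell(P)$-dense, since it extends to a cube of side $\ell(P)$.

\begin{definition}
A function $F:\Pbox\to\RR$ is subadditive if there are $d_F\geq 0$, $r_F>0$ and a nonincreasing function $c_F$ on $[r_F,\infty)$, tending to $0$, such that $|F(P)|\le d_F|P|$ for all $P$, and
$$
F(Q)\le\sum_j\bigl(F(P_j)+c_F(\omega(P_j))|P_j|\bigr)
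$$
whenever $Q=\bigoplus_jP_j$ and $\omega(P_j)\ge r_F$ for all $j$.
\end{definition}

This is the class of functions treated in \cite{DL}. For $r\ge r_F$ we put
$$
F^+(r)=\sup_{P\in\Pset(r)}\frac{F(P)}{|P|},\qquad
F^-(r)=\inf_{P\in\Pset(r)}\frac{F(P)}{|P|},\qquad
\Delta_F(r)=F^+(r)-F^-(r).
$$
Finally, $x_+=\max\{x,0\}$.

\section{The Main Theorem}\label{Main}

In this section $\Pset$ is admissible and $F$ is subadditive. No repetitivity is assumed. We first remove the error term $c_F$. For $\omega(P)\ge r_F$ and $r\ge r_F$, define
$$
\Ft(P)=\inf\sum_j\bigl(F(P_j)+c_F(\omega(P_j))|P_j|\bigr),\qquad
\Phi(r)=\sup_{P\in\Pset(r)}\frac{\Ft(P)}{|P|},
$$
where the infimum is over all decompositions $P=\bigoplus_jP_j$ with $\omega(P_j)\ge r_F$.

\begin{prop}\label{envelope}
For patterns with $\omega\geq r_F$ and for $r\ge r_F$, the following holds.
\begin{itemize}
\item[(i)] $F(P)\le\Ft(P)\le F(P)+c_F(\omega(P))|P|$.
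\item[(ii)] $\Ft(\bigoplus_jP_j)\le\sum_j\Ft(P_j)$.
\item[(iii)] $\Ft(P)\le\Phi(r)|P|$ whenever $\omega(P)\ge r$.
\item[(iv)] $\Phi$ is nonincreasing, and $F^+(r)\le\Phi(r)\le F^+(r)+c_F(r)$.
\end{itemize}
\end{prop}
\noindent{\it Proof.} The first inequality in (i) is the subadditivity of $F$, and the second comes from the trivial decomposition. Decompositions of the $P_j$ combine to a decomposition of $\bigoplus_jP_j$, which gives (ii). An interval of length $l\ge r$ splits into $\lfloor l/r\rfloor$ equal parts with length in $[r,2r]$. Hence a pattern with $\omega(P)\ge r$ decomposes into elements of $\Pset(r)$, and (iii) follows from (ii). Statement (iv) follows from (iii) and (i). \hfill\qedsymbol

\medskip

In particular, the limit $\Fbar=\lim_{r\to\infty}F^+(r)=\inf_r\Phi(r)$ exists (cf.~\cite[Proposition 3.4]{DL}). Our estimates are in terms of the excess
$$
E_F(r)=F^+(r)+c_F(r)-\Fbar .
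$$
It tends to zero as $r\to\infty$ and satisfies
$$
0\le\Phi(r)-\Fbar\le E_F(r)\le 2d_F+c_F(r).
$$
The next lemma shows that an $R$-dense pattern with a small mean forces $\Phi$ to drop, mainly at scales close to $R$.

\begin{lemma}\label{slabs}
Let $r\ge r_F$ and put $\varphi(t)=\Phi(\max\{t,r\})$ for $t\geq 0$. If $P$ is $R$-dense and $r\le\rho\le\omega(P)\le2\rho$, then
$$
0\le \Phi(\rho)|P|-\Ft(P)\le(2d+1)\,6^dR^d\int_0^1\bigl(\varphi(sR)-\varphi(3R)\bigr)\,ds .
$$
\end{lemma}
\noindent{\it Proof.} The first inequality is Proposition \ref{envelope}(iii). For the second, take $Q\in\Pset(3R)$, realized on a box $\prod_i[a_i,b_i]$. The product of the middle thirds of its sides carries an element of $\Pset(R)$. Thus $P$ occurs in $Q$ on a box $\prod_i[a_i',b_i']$ with $a_i'-a_i\ge R$ and $b_i-b_i'\ge R$. The rest of $Q$ splits into the $2d$ slabs
$$
\prod_{i<k}[a_i',b_i']\times J\times\prod_{i>k}[a_i,b_i],\qquad 1\le k\le d,\quad J=[a_k,a_k']\ \text{ or }\ J=[b_k',b_k].
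$$
This gives $Q=P\oplus Q_1\oplus\dots\oplus Q_{2d}$. Each side of a slab is a side of $P$ or has length at least $R\ge\ell(P)$. Hence $\omega(Q_j)\ge\omega(P)$.

Put $Q_0=P$, $t_0=\rho$, and $t_j=\min\{\omega(Q_j),R\}$ for $j\ge1$. All sides of $Q$ are at most $6R$, so
\begin{equation}\label{vol}
r\le t_j\le R,\qquad |Q_j|\le6^d\,t_jR^{d-1}\qquad(0\le j\le2d).
\end{equation}
By Proposition \ref{envelope}, $\Ft(Q)\le\Ft(P)+\sum_{j\ge1}\Phi(t_j)|Q_j|$. As $|Q|=\sum_{j\ge0}|Q_j|$, this can be rewritten as
\begin{equation}\label{rewrite}
\Phi(\rho)|P|-\Ft(P)\le\sum_{j=0}^{2d}\bigl(\Phi(t_j)-\Phi(3R)\bigr)|Q_j|+\bigl(\Phi(3R)|Q|-\Ft(Q)\bigr).
\end{equation}
Since $\varphi$ is nonincreasing,
$$
t_j\bigl(\Phi(t_j)-\Phi(3R)\bigr)\le\int_0^{t_j}\bigl(\varphi(t)-\varphi(3R)\bigr)\,dt\le R\int_0^1\bigl(\varphi(sR)-\varphi(3R)\bigr)\,ds .
$$
Together with (\ref{vol}), this bounds the sum in (\ref{rewrite}) by the asserted quantity, whatever $Q$ is. By the definition of $\Phi(3R)$, the last term in (\ref{rewrite}) can be made arbitrarily small by the choice of $Q$. \hfill\qedsymbol

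\medskip

We now come to the main result. From here on, $C_d=5(2d+1)6^d$.

\begin{theorem}\label{main}
Let $\Pset$ be admissible, let $F$ be subadditive on $\Pbox$, and let $r\ge r_F$. Let $P_1,\dots,P_n$ be box patterns with $\omega(P_i)\ge r$. Suppose that $P_i$ is $R_i$-dense, where $R_{i+1}\ge2R_i$, and put $\theta_i=|P_i|/R_i^d$.

{\rm (a)} If $r\le\rho_i\le\omega(P_i)\le2\rho_i$ for all $i$, then
$$
\sum_{i=1}^n\theta_i\left(F^+(\rho_i)-\frac{F(P_i)}{|P_i|}-c_F(\rho_i)\right)_+\le C_d\,E_F(r).
$$

{\rm (b)} If $\varepsilon>0$ and $F(P_i)/|P_i|+c_F(\omega(P_i))\le\Fbar-\varepsilon$ for all $i$, then
$$
\sum_{i=1}^n\theta_i\le4C_d\log_2\left(1+\frac{E_F(r)}{\varepsilon}\right).
$$
\end{theorem}
\noindent{\it Proof.} (a) Let $\varphi$ be as in Lemma \ref{slabs}. Fix $s\in(0,1)$ and put $p=\lceil\log_2(3/s)\rceil$. Then $sR_{i+p}\ge3R_i$. So, when $i$ runs through a residue class modulo $p$, the intervals $(sR_i,3R_i)$ are disjoint. The function $\varphi$ is nonincreasing with values in $[\Fbar,\Phi(r)]$. Therefore
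$$
\sum_{i=1}^n\bigl(\varphi(sR_i)-\varphi(3R_i)\bigr)\le\bigl(1+\log_2(3/s)\bigr)\bigl(\Phi(r)-\Fbar\bigr).
$$
Since $\int_0^1(1+\log_2(3/s))\,ds=1+\log_2(3e)<5$, Lemma \ref{slabs} yields
\begin{equation}\label{core}
\sum_{i=1}^n\theta_i\left(\Phi(\rho_i)-\frac{\Ft(P_i)}{|P_i|}\right)\le C_d\bigl(\Phi(r)-\Fbar\bigr).
\end{equation}
Each bracket on the left is nonnegative. By Proposition \ref{envelope}(i) and (iv), it is also at least $F^+(\rho_i)-F(P_i)/|P_i|-c_F(\rho_i)$. This proves (a).

(b) Take $\rho_i=\omega(P_i)$, and write $E=E_F(r)$ and $h_i=\Phi(\rho_i)-\Fbar+\varepsilon$. Then $\varepsilon\le h_i\le E+\varepsilon$. By assumption, $\Ft(P_i)/|P_i|\le\Fbar-\varepsilon$, so the $i$-th bracket in (\ref{core}) is at least $h_i$. If $E\le\varepsilon$, then (\ref{core}) gives
$$
\sum_i\theta_i\le C_dE/\varepsilon\le C_d\log_2(1+E/\varepsilon).
$$

Now let $E>\varepsilon$, and consider the sets $I_k=\{i:2^k\varepsilon\le h_i<2^{k+1}\varepsilon\}$, $k\geq 0$. At most $1+\log_2(1+E/\varepsilon)\le2\log_2(1+E/\varepsilon)$ of them are nonempty. Apply (\ref{core}) to the patterns with $i\in I_k$, with $r$ replaced by $\min_{i\in I_k}\rho_i$. This gives
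$$
2^k\varepsilon\sum_{i\in I_k}\theta_i\le C_d\,2^{k+1}\varepsilon .
$$
Thus each $I_k$ contributes at most $2C_d$, and (b) follows. \hfill\qedsymbol

\begin{remark}
{\rm The term $c_F$ is subtracted on the left-hand side of (a), and it enters the right-hand side only through $c_F(r)$. For this reason no assumption on its rate of decay is needed.}
\end{remark}

\section{Specializing the Main Theorem}\label{Special}

We begin with the situation of \cite{DL}. We then relax the repetitivity, and afterwards the shape of the boxes.

\begin{coro}\label{LR}
Let $\Pset$ be linearly repetitive with constant $L$, let $F$ be subadditive, and let $r\ge\max\{1,r_F\}$.

{\rm (a)} We have
$$
\sum_{k=0}^\infty\bigl(\Delta_F(2^kr)-c_F(2^kr)\bigr)_+\le C_dL^dE_F(r).
$$

{\rm (b)} If $\varepsilon>0$ and $c_F(r)\le\varepsilon$, then
$$
\#\{k\ge0:F^-(2^kr)<\Fbar-2\varepsilon\}\le4C_dL^d\log_2\bigl(1+E_F(r)/\varepsilon\bigr).
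$$
\end{coro}
\noindent{\it Proof.} For finitely many $k$, choose $P_k\in\Pset(2^kr)$, and put $\rho_k=2^kr$ and $R_k=L2^kr$. Then $\theta_k\ge L^{-d}$. For (a), apply Theorem \ref{main}(a) and take the supremum over the $P_k$. For (b), use only the $k$ in question, choose $P_k$ with $F(P_k)/|P_k|<\Fbar-2\varepsilon$, and apply Theorem \ref{main}(b). \hfill\qedsymbol

\medskip

The term $k=0$ in (a) gives $\Delta_F(r)\le c_F(r)+C_dL^dE_F(r)\to0$. This is Theorem 1 of \cite{DL}.

\begin{remark}
{\rm Summability is all that can be said in (a). Let $(\varepsilon_k)$ be any nonnegative summable sequence, and let $P_k\ne P_k'$ be patterns on a cube of side $2^k$. Let $f(P)$ be the sum of the $\varepsilon_k$ over those $k$ for which $P_k\subset P$ or $\ell(P)>2^k$. As $f$ is bounded and increases with inclusion, $F(P)=-f(P)|P|$ is subadditive with $c_F=0$. Its means on $P_k$ and $P_k'$ differ by exactly $\varepsilon_k$. The factors $L^d$ and the logarithm in Corollary \ref{LR} are optimal as well, by Proposition \ref{sharp}.}
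\end{remark}

\begin{coro}\label{K}
Let $K$ be nondecreasing, and suppose that all $P\in\Pset(t)$ are $tK(t)$-dense for all $t\ge1$. If $F$ is subadditive and $r\ge\max\{1,r_F\}$, then
$$
\sum_{k=0}^\infty\frac{\bigl(\Delta_F(2^kr)-c_F(2^kr)\bigr)_+}{K(2^kr)^d}\le C_dE_F(r).
$$
In particular, if $\sum_kK(2^k)^{-d}=\infty$, then $F^-(2^kr)\to\Fbar$ along a subsequence.
\end{coro}
\noindent{\it Proof.} Argue as for Corollary \ref{LR}(a), with $R_k=2^krK(2^kr)$. If $\sum_kK(2^k)^{-d}$ diverges, so does $\sum_kK(2^kr)^{-d}$, and the numerators tend to zero along a subsequence. \hfill\qedsymbol

\medskip

The last statement covers, for example, $K(t)=O((\log t)^{1/d})$. We do not decide here whether its divergence condition is necessary. For the shape of the boxes we have a complete answer.

\begin{theorem}\label{shapes}
Let $(B_n)$ be a sequence of boxes in $\RR^d$ with $\omega(B_n)\to\infty$.

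{\rm (a)} The equation $\lim_nF(P_n)/|P_n|=\Fbar$ holds for all linearly repetitive $\Pset$, all subadditive $F$ and all patterns $P_n$ on $B_n$ if and only if $\sup_n\kappa(B_n)<\infty$.

{\rm (b)} Suppose that $\ell(B_{n+1})\ge2\ell(B_n)$. Then $\limsup_nF(P_n)/|P_n|=\Fbar$ holds for all such $\Pset$, $F$ and $P_n$ if and only if $\sum_n\kappa(B_n)^{-1}=\infty$.
\end{theorem}
\noindent{\it Proof.} Let $P$ be a pattern with $\omega=\omega(P)\ge\max\{1,r_F\}$. Proposition \ref{envelope} gives $F(P)/|P|\le\Fbar+E_F(\omega)$ and $F^+(\omega)\geq\Fbar-c_F(\omega)$. The pattern $P$ is $L\ell(P)$-dense, and the corresponding weight is $\theta=(L^d\kappa(P))^{-1}$. Theorem \ref{main}(a) for this single pattern therefore shows
$$
-2c_F(\omega)-C_dL^d\kappa(P)E_F(\omega)\le\frac{F(P)}{|P|}-\Fbar\le E_F(\omega).
$$
This proves sufficiency in (a). It also shows that the upper limit in (b) never exceeds $\Fbar$. If it is smaller than $\Fbar$, then Theorem \ref{main}(b) applies to all finite segments of a tail of $(P_n)$, with a fixed $\varepsilon>0$ and $R_n=L\ell(B_n)$. It gives $\sum_n\kappa(B_n)^{-1}<\infty$. This proves sufficiency in (b).

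Necessity in (b) is Proposition \ref{thin}. Necessity in (a) follows by applying that proposition to a subsequence along which $\kappa(B_n)^{-1}$ is summable. \hfill\qedsymbol

\medskip

The right-hand side of Corollary \ref{LR}(a) is the excess at the first scale only. Consequently, a bound for the excess in terms of the oscillation leads to a power law, by the following elementary fact.

\begin{lemma}\label{iterate}
Let $x_k\ge0$, $H\ge4$ and $b\ge0$. If $\sum_{k\ge n}x_k\le Hx_n+b2^{-n}$ for all $n\ge0$, then $x_n\le(Hx_0+2b)2^{-n/H}$.
\end{lemma}
\noindent{\it Proof.} Put $S_n=\sum_{k\ge n}x_k$ and $q=1-1/H\ge3/4$. Then $S_{n+1}=S_n-x_n\le qS_n+b2^{-n}/H$. By induction,
$$
S_n\le q^n\Bigl(S_0+\frac b{qH}\sum_{i\ge0}(2q)^{-i}\Bigr)\le q^n(S_0+b).
$$
Now use $x_n\le S_n$, $S_0\le Hx_0+b$ and $q\le2^{-1/H}$. \hfill\qedsymbol

\begin{remark}
{\rm Let $\Pset$ be linearly repetitive, and let both $F$ and $-F$ be subadditive with error term $b/r$. Then $E_F(r)\le E_F(r)+E_{-F}(r)=\Delta_F(r)+2b/r$. Corollary \ref{LR}(a) and Lemma \ref{iterate} thus give a power law for $\Delta_F$ along dyadic scales. In this way the known additive estimate of \cite{LP} becomes a consequence of the subadditive theorem.}
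\end{remark}

\section{Applications}\label{Appl}

We turn to Lyapunov exponents. Let $\worte$ be the set of finite words of a nonempty subshift over a finite alphabet. Representing letters by colored unit intervals, we regard $\worte$ as an admissible set with $d=1$.

Assign to each letter $a$ a complex $m\times m$ matrix $A(a)$, not necessarily invertible, and choose $T\ge1$ with $\|A(a)\|\le e^T$ for all $a$. For $w=w_1\dots w_n$ put $A(w)=A(w_n)\cdots A(w_1)$. Denote singular values by $s_1\ge s_2\ge\dots$, with the convention that they vanish beyond the size of the matrix. Define
$$
\sigma_j(w)=\max\{\ln s_j(A(w)),\,-T|w|\},\qquad1\le j\le m+1 .
$$
If the matrices are invertible and also $\|A(a)^{-1}\|\le e^T$, then $\sigma_j(w)=\ln s_j(A(w))$ for $j\le m$, and the numbers $\lambda_j$ below are the Lyapunov exponents.

\begin{theorem}\label{lyap}
{\rm (a)} Suppose that $\worte$ satisfies the assumption of Corollary \ref{K} with $\sum_kK(2^k)^{-1}=\infty$. Then the limits $\lambda_j=\lim_{|w|\to\infty}\sigma_j(w)/|w|$ exist.

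{\rm (b)} If $\worte$ is linearly repetitive with constant $L$, then for all nonempty $w\in\worte$ and $1\le j\le m$,
$$
\left|\frac{\sigma_j(w)}{|w|}-\lambda_j\right|\le C\,T\,|w|^{-\gamma},\qquad\gamma=\frac1{1215\,L\,m^2},
$$
where $C$ depends only on $L$ and $m$.
\end{theorem}

We need a simple form of the avalanche principle of Goldstein and Schlag \cite{GS}. Higher-dimensional versions, and their use for rates of convergence of quasiperiodic cocycles, are in \cite{Sch,DK}. For subshifts the principle was used in \cite{DL2}. We include the short proof.

\begin{lemma}\label{avalanche}
Let $0<\eta\le1$, and let $g_1,\dots,g_N$ be nonzero square matrices with $s_2(g_i)\le\frac{\eta^2}{16}\|g_i\|$ and $\|g_{i+1}g_i\|\ge\eta\|g_{i+1}\|\|g_i\|$. Then
$$
\|g_N\cdots g_1\|\ge(\eta/2)^N\prod_i\|g_i\| .
$$
\end{lemma}
\noindent{\it Proof.} Normalize $\|g_i\|=1$. By the singular value decomposition, $g_ix=\langle x,v_i\rangle u_i+h_ix$, where $u_i,v_i$ are unit vectors, $\|h_i\|\le\eta^2/16$, and the range of $h_i$ is orthogonal to $u_i$. Then
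$$
|\langle u_i,v_{i+1}\rangle|\ge\|g_{i+1}g_i\|-\eta^2/8\ge7\eta/8 .
$$
Let $x$ be a unit vector with $|\langle x,v_i\rangle|\ge\eta/2$. Then $\|g_ix\|\ge\eta/2$. The unit vector $y=g_ix/\|g_ix\|$ has the form $\zeta u_i+z$ with $\|z\|\le\eta/8$, and hence $|\zeta|\ge7/8$. So $|\langle y,v_{i+1}\rangle|\ge(49/64-1/8)\eta\ge\eta/2$. The claim follows by induction, starting from $x=v_1$. \hfill\qedsymbol

\medskip

Put $F_j=\sigma_1+\dots+\sigma_j$ for $0\le j\le m+1$. In terms of exterior powers,
$$
F_j(w)=\max_{0\le i\le j}\bigl(\ln\|\Lambda^iA(w)\|-(j-i)T|w|\bigr),\qquad j\le m .
$$
Hence $F_j(uv)\le F_j(u)+F_j(v)$ and $|F_j(w)|\le jT|w|$. We extend these functions to patterns on arbitrary intervals. If $w(P)$ is the word formed by the uncut tiles of $P$, let
$$
F_j(P)=F_j(w(P))+jT\bigl(|P|-|w(P)|\bigr)\quad(j\le m),\qquad F_{m+1}(P)=F_m(P)-T|P| .
$$
If $P=\bigoplus_iP_i$, then $w(P)$ is a concatenation of the words $w(P_i)$ and of single letters, on each of which $F_j\le jT$. So the extended functions are subadditive with $c_{F_j}=0$ and $r_{F_j}=1$. We write $\Delta_j=\Delta_{F_j}$ and
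$$
\Flow_j=\liminf_{|w|\to\infty}\frac{F_j(w)}{|w|},\qquad e_j(n)=F_j^+(n)-\Flow_j .
$$
Note that $e_j(n)\ge\Fbar_j-\Flow_j\ge0$, $e_0=0$ and $e_{m+1}=e_m$. The next lemma is the diffusion inequality mentioned in the introduction. It holds for every subshift.

\begin{lemma}\label{heat}
For all integers $n\ge1$ and $1\le j\le m$,
$$
2e_j(n)-e_{j-1}(n)-e_{j+1}(n)\le6\Delta_j(n)+3/n .
$$
\end{lemma}
\noindent{\it Proof.} Write $f_i=F_i^+(n)$, $\Delta=\Delta_j(n)$ and $D=2f_j-f_{j-1}-f_{j+1}$. For every word,
$$
2F_j(w)-F_{j-1}(w)-F_{j+1}(w)=\sigma_j(w)-\sigma_{j+1}(w)\ge0 .
$$
Hence $2\Flow_j\ge\Flow_{j-1}+\Flow_{j+1}$, and the left-hand side of the assertion is at most $D$. We may therefore assume $D>6\Delta+3/n$.

If $n\le|w|\le2n$, then $F_j(w)\ge(f_j-\Delta)|w|$ and $F_{j\pm1}(w)\le f_{j\pm1}|w|$. It follows that
$$
\sigma_j(w)-\sigma_{j+1}(w)\ge(D-2\Delta)|w|>4n\Delta+3 .
$$
In particular $\sigma_j(w)>-T|w|$, so that $F_j(w)=\ln\|g_w\|$ for $g_w=\Lambda^jA(w)$. With $\eta=e^{-2n\Delta}$ we also obtain
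$$
\frac{s_2(g_w)}{\|g_w\|}=\frac{s_{j+1}(A(w))}{s_j(A(w))}\le e^{-3}\eta^2\le\frac{\eta^2}{16}.
$$
If $uv\in\worte$ and $|u|=|v|=n$, then
$$
\ln\frac{\|g_vg_u\|}{\|g_v\|\|g_u\|}=F_j(uv)-F_j(u)-F_j(v)\ge2n(f_j-\Delta)-2nf_j=\ln\eta .
$$
Thus Lemma \ref{avalanche} applies to the $N$ consecutive blocks of length $n$ of any word $w\in\worte$ of length $Nn$. It gives
$$
F_j(w)\ge\ln\|\Lambda^jA(w)\|\ge Nn(f_j-\Delta)-N(2n\Delta+\ln2).
$$
Any word of $\worte$ extends by fewer than $n$ letters to a word whose length is a multiple of $n$, and this increases $F_j$ by at most $jTn$. We conclude that $\Flow_j\ge f_j-3\Delta-(\ln2)/n$. In other words, $2e_j(n)\le6\Delta+(\ln4)/n$. As $e_{j\pm1}(n)\ge0$, the lemma follows. \hfill\qedsymbol

\medskip

\noindent{\it Proof of Theorem \ref{lyap}.} Let $\psi_j=\sin\frac{\pi j}{2m+1}$. Then $\psi_0=0$, $\psi_{m+1}=\psi_m$, $0<\psi_1\le\psi_j\le1$ for $1\le j\le m$, and
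$$
2\psi_j-\psi_{j-1}-\psi_{j+1}=\mu\psi_j,\qquad\mu=4\sin^2\frac\pi{4m+2}\ge\frac4{9m^2}.
$$
Multiply the inequality of Lemma \ref{heat} by $\psi_j$ and sum by parts. The boundary terms cancel because $e_0=0$ and $e_{m+1}=e_m$. This gives
\begin{equation}\label{tested}
\mu\sum_{j=1}^m\psi_je_j(n)\le6\sum_{j=1}^m\psi_j\Delta_j(n)+\frac{3m}n .
\end{equation}

(a) By Corollary \ref{K}, $\sum_kK(2^k)^{-1}\sum_j\psi_j\Delta_j(2^k)<\infty$. So the right-hand side of (\ref{tested}) tends to zero along a subsequence, which forces $\Flow_j=\Fbar_j$ for all $j$. Thus $F_j(w)/|w|\to\Fbar_j$, and (a) holds with $\lambda_j=\Fbar_j-\Fbar_{j-1}$.

(b) By (a), we now have $e_j=E_{F_j}$. As $C_1=90$, Corollary \ref{LR}(a) reads
\begin{equation}\label{tail}
\sum_{k\ge n}\Delta_j(2^k)\le90L\,e_j(2^n).
\end{equation}
Put $x_k=\sum_{j=1}^m\psi_je_j(2^k)$. Summing (\ref{tested}) over the scales $2^k$ with $k\ge n$ and using (\ref{tail}), we get
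$$
\sum_{k\ge n}x_k\le\frac{540Lx_n+6m2^{-n}}\mu\le1215Lm^2x_n+14m^32^{-n}.
$$
Moreover, $x_0\le2m^2T$. Lemma \ref{iterate} gives $x_n\le C'T2^{-\gamma n}$, with $C'$ depending only on $L$ and $m$. Finally, if $2^n\le|w|\le2^{n+1}$, then (\ref{tail}) shows
$$
\left|\frac{F_j(w)}{|w|}-\Fbar_j\right|\le\max\{e_j(2^n),\Delta_j(2^n)\}\le\frac{90L\,x_n}{\psi_1}.
$$
Since $\sigma_j=F_j-F_{j-1}$, this proves (b). \hfill\qedsymbol

\medskip

Part (b) applies to the transfer matrices of Schr\"odinger operators over a linearly repetitive subshift. It gives a rate in \cite[Theorem 3]{DL} which is uniform on compact sets of energies. For these operators the Lyapunov exponent vanishes on the spectrum \cite{L2}. Hence the transfer matrices over words of length $n$ have norm at most $\exp(Cn^{1-\gamma})$, uniformly on the spectrum. A polynomial bound is impossible in general, since growth like $\exp(c\sqrt n)$ occurs for the Thue--Morse potential \cite{LQY}.

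\begin{remark}
{\rm Appendix \ref{AppB} shows that the order $m^{-2}$ of $\gamma$ cannot be improved. We make no such claim for the dependence of $\gamma$ on $L$.}
\end{remark}

\begin{appendix}

\section{Tilings for Which the Estimates Are Attained}

The functions constructed here count occurrences of rare patterns, a device taken from \cite{L1,BBL}.

Fix an integer $N\ge2$. Let $\alpha=[0;N,N,\dots]$, with continued fraction denominators $q_k$, so that $Nq_k\le q_{k+1}\le(N+1)q_k$. Let $Y$ be the Sturmian subshift with rotation number $\alpha$. We use the following classical facts (cf.~\cite{MH}).

\begin{itemize}
\item[(S1)] If $q_k\le n<q_{k+1}$, each word of length $n$ occurs in each word of length $q_{k+1}+q_k+n-1$. This length is at most $(N+3)n$.
\item[(S2)] $Y$ is uniquely ergodic. The frequencies of the words of length $n$ are the lengths of the arcs into which $0,-\alpha,\dots,-n\alpha$ divide $\RR/\ZZ$.
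\end{itemize}
By (S2), the least frequency of a word of length $n$ is at most $1/n$. For $n=q_k$ it is at most ${\rm dist}(q_k\alpha,\ZZ)\le1/q_{k+1}\le1/(Nn)$.

Let $U$ be the $d\times d$ matrix with entries $\min\{i,j\}$. It has determinant $1$. Fix $y\in Y$, and color the cube $z+[0,1]^d$, $z\in\ZZ^d$, by $\bigl(y((Uz)_1),\dots,y((Uz)_d)\bigr)$. Let $\Pset_N$ be the admissible set of this tiling.

The associated $\ZZ^d$-system is the product action on $Y^d$, composed with the automorphism $U$. It is therefore uniquely ergodic, and its invariant measure is the product measure. For a box pattern $P$ made of whole cubes, let $\nu(P)$ be its frequency multiplied by $|P|$.

\begin{lemma}\label{rare}
The set $\Pset_N$ is linearly repetitive with constant $L=C_d'N$, where $C_d'$ depends only on $d$. Every box $B$ with integer sides and $\omega(B)\ge d$ carries a pattern $P$, made of whole cubes, with $\nu(P)\le\kappa(B)^{-1}$. If $\ell(B)$ is one of the $q_k$, we can achieve $\nu(P)\le N^{-d}\kappa(B)^{-1}$.
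\end{lemma}
\noindent{\it Proof.} A pattern in $\Pset_N(r)$, $r\ge1$, meets at most $4r$ cubes in each direction. On these cubes, $(Uz)_i$ ranges in an interval of at most $4d^2r$ integers. By (S1), the shifts which reproduce the word of $y$ on this interval form a set $S_i\subset\ZZ$ with gaps at most $4d^2(N+3)r$. The pattern recurs under all translations in $U^{-1}(S_1\times\dots\times S_d)$. This set comes within distance $O_d(Nr)$ of every point, which proves the first claim.

Now place $B$ in lattice position. In $(Uz)_i$, the coefficient of $z_1$ is $1$ and the other coefficients lie between $1$ and $d\le\omega(B)$. Hence, as $z$ runs through the cubes of $B$, the values $(Uz)_i$ fill an interval of at least $\ell(B)$ integers. Since $U\ZZ^d=\ZZ^d$, we can translate $B$ so that, on each of these $d$ intervals, $y$ begins with a least frequent word of length $\ell(B)$. The resulting pattern has frequency at most $\ell(B)^{-d}$, and at most $(N\ell(B))^{-d}$ if $\ell(B)=q_k$. \hfill\qedsymbol

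\medskip

For $P$ made of whole cubes and any box pattern $Q$, let $\#_P(Q)$ be the number of occurrences of $P$ in $Q$, and put
$$
G_P(Q)=\nu(P)|Q|-|P|\,\#_P(Q).
$$
By unique ergodicity, $G_P(Q)/|Q|\to0$ as $\omega(Q)\to\infty$.

\begin{lemma}\label{build}
Let $P_n$ be made of whole cubes with $\omega(P_n)\to\infty$, and let $a_n>0$ satisfy $\sum_na_n\nu(P_n)\le1/4$. Then
$$
F(Q)=\max\Bigl\{-|Q|,\ \sum_na_nG_{P_n}(Q)\Bigr\}
$$
is subadditive with $c_F=0$. It satisfies $-|Q|\le F(Q)\le|Q|/4$ and $\Fbar\ge0$.
\end{lemma}
\noindent{\it Proof.} Only finitely many $P_n$ occur in a given $Q$, so the series converges. Each $G_{P_n}$ is subadditive without error term, and this property passes to positive combinations and to maxima. The bounds on $F$ are clear.

Let $Q$ be the pattern on $[0,k]^d$, with $k$ an integer, drawn from the invariant measure. There are at most $|Q|$ positions for $P_n$ in $Q$, so $G_{P_n}(Q)$ has nonnegative expectation. Thus $F^+(k)\ge0$ for all $k$, and $\Fbar\ge0$. \hfill\qedsymbol

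\medskip

The following proposition completes the proof of Theorem \ref{shapes}.

\begin{prop}\label{thin}
Let $B_n$ be boxes with $\omega(B_n)\to\infty$ and $\sum_n\kappa(B_n)^{-1}<\infty$. Then there are a subadditive $F$ on the box patterns of $\Pset_2$ and patterns $Q_n$ on $B_n$ with $F(Q_n)/|Q_n|\le\Fbar-1/2$ for all large $n$.
\end{prop}
\noindent{\it Proof.} Round the sides of $B_n$ down to integers to obtain $B_n'$. After discarding finitely many $n$, we have $\omega(B_n')\ge d$, $|B_n'|\ge\frac34|B_n|$ and $\sum_n\kappa(B_n')^{-1}\le\frac14$. Take $P_n$ on $B_n'$ from Lemma \ref{rare}, and extend it to a pattern $Q_n$ on $B_n$. Let $F$ be the function of Lemma \ref{build} with all $a_n=1$. Then
$$
\sum_jG_{P_j}(Q_n)\le\tfrac14|Q_n|-|P_n|\le-\tfrac12|Q_n| ,
$$
and $\Fbar\ge0$ gives the claim. \hfill\qedsymbol

\begin{prop}\label{sharp}
Let $N\ge8$ and $\kappa_0\ge1$, with $\kappa_0=1$ if $d=1$. Put $\theta=(N^d\kappa_0)^{-1}$. There are a subadditive $F$ on the box patterns of $\Pset_N$, with $c_F=0$, $d_F=1$ and $E_F\le1/4$, and patterns $P_n$, with $\ell(P_{n+1})\ge2\ell(P_n)$ and $\kappa_0\le\kappa(P_n)\le2\kappa_0$, such that
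$$
\frac{F(P_n)}{|P_n|}\le\Fbar-\frac12e^{-8\theta(n-1)},\qquad n\ge1 .
$$
If $\kappa_0=1$, the $P_n$ are cubes.
\end{prop}
\noindent{\it Proof.} Put $a_n=(1-4\theta)^{n-1}$. Then $\theta\sum_{j\ge n}a_j=a_n/4$. Since $\theta\le1/8$, we also have $a_n\ge e^{-8\theta(n-1)}$.

By Lemma \ref{rare}, for all large $k$ the box with sides $q_k,\dots,q_k,\lfloor q_k/\kappa_0\rfloor$ carries a pattern $P$ with $\nu(P)\le\theta$. Choose the $P_n$ inductively among these patterns, with $k$ increasing so fast that $\sum_{j<n}a_jG_{P_j}(P_n)\le a_n|P_n|/4$. Then
$$
\frac1{|P_n|}\sum_ja_jG_{P_j}(P_n)\le\frac{a_n}4+\theta\sum_{j\ge n}a_j-a_n=-\frac{a_n}2 .
$$
The function $F$ of Lemma \ref{build} has the asserted properties. \hfill\qedsymbol

\medskip

For $0<\varepsilon<1/2$, at least $(8\theta)^{-1}\ln(1/(2\varepsilon))$ of these patterns have mean at most $\Fbar-\varepsilon$. With $R_n=L\ell(P_n)$, their weights in Theorem \ref{main} are at least $\theta/(2(C_d')^d)$. Hence both parts of Theorem \ref{main} are attained up to a factor depending only on $d$.

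If $\kappa_0=1$, the $P_n$ belong to sets $\Pset_N(2^k)$ with distinct $k$. Thus $F^-(2^k)\le\Fbar-\varepsilon$ for at least $\frac18N^d\ln(1/(2\varepsilon))$ values of $k$. Since $F^+\ge\Fbar$, we also have $\sum_k\Delta_F(2^k)\ge\sum_na_n/2=N^d/8$. As $L=C_d'N$, both parts of Corollary \ref{LR} are optimal in the same sense.

\section{A Substitution with Slowly Converging Lyapunov Exponents}\label{AppB}

Let $\worte$ be the set of words of the substitution $\tau(a)=bbabb$, $\tau(b)=aabaa$. As $\tau$ is primitive, $\worte$ is linearly repetitive \cite{DHS}.

\begin{prop}
For every $m\ge2$ there are $m\times m$ matrices $A(a),A(b)$ with $\|A(a)^{\pm1}\|,\|A(b)^{\pm1}\|\le e$ and a number $0<\gamma_m\le5/m^2$ such that $\lambda_1=0$ and
$$
\frac{\ln\|A(w)\|}{|w|}=|w|^{-\gamma_m}\qquad\text{for all } w=\tau^k(a).
$$
\end{prop}
\noindent{\it Proof.} Consider the graph with vertices $1,\dots,m$ and edges $0,\dots,m$. For $1\le i\le m-1$, edge $i$ joins $i$ to $i+1$. Edges $0$ and $m$ are loops at $1$ and at $m$. Label the even edges by $a$ and the odd edges by $b$. Each vertex then meets exactly one edge of each label.

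Let $\delta_1,\dots,\delta_m$ be the standard basis of $\CC^m$. For $f:\{0,\dots,m\}\to\RR$ and $t\in\{a,b\}$, define $A_f(t)\delta_x=e^{f(i)}\delta_{x'}$, where $i$ is the edge at $x$ with label $t$ and $x'$ is its other end.

Reading $\tau(t)$ from $x$, we traverse the other edge at $x$ twice, then the edge $i$, and then the other edge at $x'$ twice. Hence $A_f(\tau(t))=A_{Sf}(t)$, where
$$
(Sf)(i)=f(i)+2f(i-1)+2f(i+1),
$$
with $f(-1)=f(1)$ and $f(m+1)=f(m-1)$. By induction, $A_f(\tau^k(a))=A_{S^kf}(a)$.

Take $f(i)=\cos(\pi i/m)$ and $A=A_f$. Then $Sf=\beta f$ with $\beta=1+4\cos(\pi/m)\in[1,5)$. The matrix $A_{\beta^kf}(a)$ has one nonzero entry in each row and column, and the largest of them comes from edge $0$. Thus $\ln\|A(\tau^k(a))\|=\beta^k$, while $|\tau^k(a)|=5^k$. This gives $\lambda_1=0$ and the asserted equation with $\gamma_m=\log_5(5/\beta)$.

It remains to estimate $\gamma_m$. We have $\gamma_2=1$. For $m\ge3$ we have $\beta\ge3$ and $5-\beta\le2\pi^2/m^2$, so that $\gamma_m\le(5-\beta)/(3\ln5)<5/m^2$. \hfill\qedsymbol

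\end{appendix}

\end{document}
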